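# Bisimilarity Is a Congruence in the π-Calculus without Sum and Restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that strong ground bisimilarity is closed under substitutions, and is therefore a congruence, in the π-calculus with arbitrary replication and without sum, matching or restriction. This answers a question left open by Hirschkoff and Pous, who treated top-level replication. The result extends to guarded recursion and separate choice, together with either τ-prefixes or bound outputs, though not both. For weak bisimilarity the answer is negative.

The central step shows that the results of two communications solve the same equation. Uniqueness of the solution is obtained from transitions that involve no communication.

## Introduction

In the π-calculus [10], bisimilarity is not preserved by input prefixes. An input may identify two names, and this can enable a communication that was impossible before. The standard example uses a sum: $a \mid \bar b$ and $a.\bar b+\bar b.a$ are bisimilar, but only the first reduces once $b$ is replaced by $a$.

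It is therefore useful to know in which fragments bisimilarity is closed under substitutions. In such a fragment the early, late and open variants coincide with *ground* bisimilarity, which tests inputs with fresh names only. The asynchronous π-calculus is the best-known case [1, 11].

For the synchronous calculus, removing sum and matching is not enough. There are counterexamples that combine restriction and replication [2, 11], which leaves the two fragments lacking one of these operators. Hirschkoff and Pous proved congruence for the fragment without replication [6]. For the fragment without restriction, they proved it when replications occur only at top level, and left the general case open [7]. To our knowledge it has remained open.

The proof in [6] recognises that two actions are concurrent from the fact that they commute. Replication defeats this test. The process $!a.\bar b.c \mid\, !\bar b.a.c$ can perform $a$ and $\bar b$ in either order and reach the same state, with the second action caused by the first each time. The proof in [7] relies instead on a syntactic characterisation of bisimilarity, established for top-level replications.

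We settle the problem, with three results.

1. Without restriction, matching and mixed choice, strong ground bisimilarity is a congruence. This holds with nested replication or with guarded recursion (Theorem 3.2).
2. The same holds when processes may create fresh names through bound outputs, provided τ-prefixes are excluded (Theorem 4.2).
3. Weak bisimilarity is not closed under substitutions, even with only visible prefixes, parallel composition and top-level replication (Theorem 5.1).

The plan of the proof resembles Durier, Hirschkoff and Sangiorgi's analysis of eager functions as processes [5], which builds on [4]. They prove two processes equivalent by showing that both solve the same equations. Divergence is the only obstacle to uniqueness of the solution. They establish uniqueness on an auxiliary system in which no communication occurs, and then transfer it.

Our proof has three similar steps, with a different kind of equation. Suppose $P$ has an input leading to $P_1$ and an output leading to $P_2$. The result of performing both solves
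$$X \mid P \;=\; P_1\mid P_2 .$$
The coefficients of this equation can be observed one action at a time, so a process bisimilar to $P$ yields the same equation. It is not a guarded recursion, and the theorems of [4, 5] do not apply to it. We prove a unique-solution theorem for it, in which divergence means being at infinite distance from a set of states.

**Further related work.** The distances we use are due to Jančar [8]. He characterised bisimilarity of Basic Parallel Processes (BPP), which do not communicate, by additive "distance-to-disabling" functions. Proposition 2.5 adapts his argument to infinitely many components, to communications, and to a game in which communications may be used as answers but not as challenges. That communications need not be challenged was known for the asynchronous higher-order calculus HOcore [9], where the proof uses the absence of output continuations.

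**Structure of the paper.** Section 1 fixes the calculi. Section 2 proves the unique-solution theorem in an abstract setting. Sections 3 and 4 derive the two congruence results. Section 5 gives the counterexamples, and Section 6 concludes.

## 1 Background material

### 1.1 The calculi

Letters $a,b,\dots,x,y,\dots$ range over names, a tilde denotes a finite tuple, and $\sigma$ ranges over substitutions of names for names. Empty tuples and trailing $\mathbf 0$'s are omitted. Sums and processes are given by
$$G ::= \textstyle\sum_{i\in I}\alpha_i.P_i \qquad\qquad P ::= G \;\;\big|\;\; P_1\mid P_2 \;\;\big|\;\; K\langle\tilde a\rangle .$$
Here $I$ is finite and $\mathbf 0$ is the empty sum. Each constant $K$ has a definition $K\triangleq(\tilde x)\,G$, where the free names of $G$ are among $\tilde x$.

Choice is *separate*: no sum has both an input summand and an output summand. The sum-free calculus is the case $|I|\le 1$. We consider two sets of prefixes.

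- In $\pi_\tau$, the prefixes are $a(\tilde x)$, $\bar a\langle\tilde b\rangle$ and $\tau$.
- In $\pi_{\mathrm b}$, the prefixes are $a(\tilde x)$, $\bar a\langle\tilde b\rangle$ and the bound output $\bar a(\tilde x)$, which emits fresh names.

Each calculus also has a *version with replication*, in which constants are replaced by $!P$, for arbitrary $P$. We identify processes up to α-conversion and the commutative monoid laws for $\mid$ and $\mathbf 0$. Transitions are those of the standard early semantics [11].

### 1.2 Bisimilarities

A symmetric relation $\mathcal R$ is a *bisimulation* if $P\mathrel{\mathcal R}Q$ and $P\xrightarrow{\ell}P'$ imply $Q\xrightarrow{\ell}Q'$ for some $Q'$ with $P'\mathrel{\mathcal R}Q'$. Bound names of $\ell$ are taken fresh for $P$ and $Q$. In a *ground bisimulation*, inputs have to be matched only when the received names are distinct and fresh for $P$ and $Q$.

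We write $\sim$ and $\sim_{\mathrm g}$ for the largest such relations. *Full bisimilarity*, $P\sim^{\mathrm c}Q$, holds if $P\sigma\sim Q\sigma$ for all $\sigma$. Thus
$${\sim^{\mathrm c}}\subseteq{\sim}\subseteq{\sim_{\mathrm g}} .$$

We use two standard facts about the full π-calculus.

**Proposition 1.1** ([11, Chapter 2]).

1. *Full bisimilarity is a congruence. It contains structural congruence and satisfies $!(P\mid Q)\sim^{\mathrm c}\,!P\mid\,!Q$, $\;!!P\sim^{\mathrm c}\,!P$ and $!\mathbf 0\sim^{\mathrm c}\mathbf 0$.*
2. *Bisimulation up to restriction is sound. That is, $\mathcal R\subseteq{\sim}$ still holds if the two derivatives are only required to be structurally congruent to $\nu\tilde z\,P'$ and $\nu\tilde z\,Q'$, with $P'\mathrel{\mathcal R}Q'$.*

The next lemma allows us to work with constants only.

**Lemma 1.2.** *Every process of $\pi_\tau$ or $\pi_{\mathrm b}$ with replication is fully bisimilar to a process of the same calculus with constants.*

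*Proof.* By Proposition 1.1(1), we may assume that replication is applied only to sums, and we may eliminate replications one at a time, innermost first. Let $G=\sum_i\alpha_i.P_i$ have free names $\tilde a$, and define
$$K\triangleq(\tilde a)\textstyle\sum_i\alpha_i.(P_i\mid K\langle\tilde a\rangle).$$
Since choice is separate, two copies of $G\sigma$ cannot communicate. So the transitions of $(!G)\sigma$ are those of $G\sigma$, with $(!G)\sigma$ added to the derivative. The same description applies to $K\langle\tilde a\sigma\rangle$. The pairs $(R\mid(!G)\sigma,\;R\mid K\langle\tilde a\sigma\rangle)$ and their converses therefore form a bisimulation up to restriction. Hence $!G\sim^{\mathrm c}K\langle\tilde a\rangle$. ∎

## 2 Unique solutions in nets

Names play no role in this section.

### 2.1 Nets and solo bisimilarity

Fix a set of *components*, and a set of *visible labels* with a symmetric relation $\bowtie$. Both sets may be infinite. A *state* is a finite multiset of components, and we write $\mid$ for multiset union. Fix also a set of *rules* $c\xrightarrow{\ell}M$, where $c$ is a component, $M$ is a state, and $\ell$ is a visible label or $\tau$.

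Each rule gives *solo transitions* $c\mid R\xrightarrow{\ell}M\mid R$. Two solo transitions of a state $P$ are *independent* if $P=c\mid c'\mid R$ and they have the form
$$P\xrightarrow{\ell}P_1=M\mid c'\mid R,\qquad P\xrightarrow{\ell'}P_2=c\mid M'\mid R,$$
for rules $c\xrightarrow{\ell}M$ and $c'\xrightarrow{\ell'}M'$. Their *joint result* is $P_{12}=M\mid M'\mid R$. It is reached by the solo transitions $P\xrightarrow{\ell}P_1\xrightarrow{\ell'}P_{12}$, and it satisfies
$$P_{12}\mid P\;=\;P_1\mid P_2. \tag{1}$$

If moreover $\ell\bowtie\ell'$, there is a *communication* $P\xrightarrow{\tau}P_{12}$. A *transition* is a solo transition or a communication.

**Definition 2.1.** These data form a *net* if:

- **(N1)** for each $\ell$, every state has finitely many $\ell$-derivatives;
- **(N2)** no component has rules labelled $\ell$ and $\ell'$ with $\ell\bowtie\ell'$.

Transitions with a visible label are always solo. By (N2), any two transitions of a state with labels $\ell\bowtie\ell'$ are independent, and so give a communication.

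**Definition 2.2.** A symmetric relation $\mathcal R$ on states is a *solo bisimulation* if, whenever $P\mathrel{\mathcal R}Q$, every solo transition $P\xrightarrow{\ell}P'$ is matched by a transition $Q\xrightarrow{\ell}Q'$, solo or not, with $P'\mathrel{\mathcal R}Q'$. *Solo bisimilarity*, $\asymp$, is the largest solo bisimulation.

We do not yet know that $\asymp$ is transitive, and we do not use this before proving it.

### 2.2 Measures

We give cost 1 to transitions with a visible label and cost 2 to τ-transitions. For a set $Z$ of states, $d_Z(P)\in\mathbb N\cup\{\infty\}$ is the least cost of a sequence of transitions from $P$ to a state of $Z$.

**Definition 2.3.** A set $Z$ of states is *local* if a state belongs to $Z$ exactly when each of its components does. It is *closed* if $P\asymp Q$ and $Q\in Z$ imply $P\in Z$. A *measure* is a function $d_Z$ with $Z$ local and closed.

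The costs are chosen so that measures can be computed in the system without communications.

**Lemma 2.4.** *Let $d=d_Z$ be a measure.*

1. *If $d(P)$ is finite, it is attained by a sequence of solo transitions.*
2. *$d(P\mid Q)=d(P)+d(Q)$.*
3. *If $d(P)=\infty$ and $P\xrightarrow{\ell}P'$, then $d(P')=\infty$.*
4. *If $P\asymp Q$, then $d(P)=d(Q)$.*

*Proof.* (1) A communication can be replaced by two visible solo transitions, with the same result and the same total cost.

(2) The solo sequences from $P\mid Q$ are the interleavings of a solo sequence from $P$ with one from $Q$. If these end in $P'$ and $Q'$, the interleaving ends in $P'\mid Q'$. By locality, $P'\mid Q'\in Z$ exactly when $P',Q'\in Z$. Now apply (1).

(3) If $Z$ is reachable from $P'$, it is reachable from $P$.

(4) Suppose $d(P)$ is finite, and take a solo sequence of that cost from $P$ to some $P'\in Z$. Then $Q$ has a sequence with the same labels to some $Q'\asymp P'$. As $Z$ is closed, $Q'\in Z$. Hence $d(Q)\le d(P)$, and we conclude by symmetry. ∎

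**Proposition 2.5.** *$P\asymp Q$ if and only if $d(P)=d(Q)$ for every measure $d$.*

*Proof.* One direction is Lemma 2.4(4). For the other, we show that agreement on all measures is a solo bisimulation.

Suppose that $P$ and $Q$ agree on all measures, and that some solo transition $P\xrightarrow{\ell}P'$ has no match. By (N1), the $\ell$-derivatives of $Q$ form a finite list $Q^1,\dots,Q^n$, possibly empty. For each $i$, choose a measure $d_i$ with
$$d_i(P')\ne d_i(Q^i).$$
The common value $d_i(P)=d_i(Q)$ is finite, since otherwise both sides above would be $\infty$ by Lemma 2.4(3). We construct a measure that separates $P$ from $Q$.

Write $\vec d=(d_1,\dots,d_n)$, and call a state *bounded* if every $d_i$ is finite on it. The *type* of a transition $R\xrightarrow{k}R'$ from a bounded state is
$$\big(k,\;\vec d(R')-\vec d(R)\big),$$
whose second entry lies in $(\mathbb Z\cup\{\infty\})^n$. Let $A$ be the set of types of the transitions of $Q$. Let $Z$ be the set of bounded states all of whose transitions have their type in $A$.

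We have $Q\in Z$. We also have $P\notin Z$: if the type of $P\xrightarrow{\ell}P'$ were in $A$, then $\vec d(P')=\vec d(Q^i)$ for some $i$, contrary to the choice of $d_i$. So $d_Z(Q)=0\neq d_Z(P)$. It remains to show that $Z$ is local and closed. We first prove:

> $(*)$ A bounded state belongs to $Z$ as soon as its solo transitions have their types in $A$.

Let $R$ be such a state, and consider a communication $R\xrightarrow{\tau}R_{12}$. It arises from solo transitions of types $(k,\delta)$ and $(k',\delta')$, with $k\bowtie k'$. By equation (1) and Lemma 2.4(2), its type is $(\tau,\delta+\delta')$. The two solo types are in $A$, so $Q$ has transitions of these types. By (N2) they give a communication of $Q$. The same calculation shows that its type is $(\tau,\delta+\delta')$. This type is therefore in $A$, which proves $(*)$.

*$Z$ is local.* By Lemma 2.4(2), a state is bounded exactly when all its components are. By the same lemma, a solo transition $c\mid R\xrightarrow{k}M\mid R$ of a bounded state has the same type as $c\xrightarrow{k}M$. Locality now follows from $(*)$.

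*$Z$ is closed.* Let $R\asymp S$ with $S\in Z$. By Lemma 2.4(4), $\vec d(R)=\vec d(S)$, so $R$ is bounded. Each solo transition $R\xrightarrow{k}R'$ is matched by some $S\xrightarrow{k}S'$ with $R'\asymp S'$. By Lemma 2.4(4) again, the two transitions have the same type, which is in $A$. By $(*)$, $R\in Z$.

So $d_Z$ is a measure on which $P$ and $Q$ disagree, a contradiction. ∎

It follows that $\asymp$ is an equivalence and, by Lemma 2.4(2), that it is preserved by parallel composition.

### 2.3 The unique-solution theorem

**Definition 2.6.** The *divergences* of a state $P$ are the measures that are infinite on $P$. They form the set $\mathrm{Div}(P)$. A state $S$ is a *solution* of the equation $X\mid P=R$ if $S\mid P\asymp R$. The equation *adds no divergence* to $S$ if $\mathrm{Div}(P)\subseteq\mathrm{Div}(S)$.

Solutions need not be unique. Both $\mathbf 0$ and $a$ solve $X\mid\,!a=\,!a$. The equation adds a divergence to each of them, namely the distance to the states that cannot perform $a$. This is the only way in which uniqueness can fail.

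**Theorem 2.7 (Unique solution).** *Up to $\asymp$, an equation $X\mid P=R$ has at most one solution to which it adds no divergence.*

*Proof.* Let $S$ and $S'$ be two such solutions, and let $d$ be a measure. If $d(P)=\infty$, then $d(S)=\infty=d(S')$. Otherwise we cancel $d(P)$ in
$$d(S)+d(P)=d(R)=d(S')+d(P).$$
In both cases $d(S)=d(S')$, so $S\asymp S'$ by Proposition 2.5. ∎

**Corollary 2.8.** *Let $P\asymp Q$. Suppose that $P$ has independent transitions to $P_1,P_2$, and that $Q$ has independent transitions to $Q_1,Q_2$. If $P_1\asymp Q_1$ and $P_2\asymp Q_2$, then the joint results satisfy $P_{12}\asymp Q_{12}$.*

*Proof.* Consider the equation $X\mid P=P_1\mid P_2$. By (1), $P_{12}$ is a solution. So is $Q_{12}$, because
$$Q_{12}\mid P\;\asymp\;Q_{12}\mid Q\;=\;Q_1\mid Q_2\;\asymp\;P_1\mid P_2 .$$
The states $P_{12}$ and $Q_{12}$ are reachable from $P$ and $Q$ respectively. Lemma 2.4(3,4) gives $\mathrm{Div}(P)\subseteq\mathrm{Div}(P_{12})$ and $\mathrm{Div}(P)=\mathrm{Div}(Q)\subseteq\mathrm{Div}(Q_{12})$. Theorem 2.7 applies. ∎

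We can now return from solo transitions to the full transition system.

**Theorem 2.9.** *In every net, solo bisimilarity coincides with bisimilarity.*

*Proof.* Every bisimulation is a solo bisimulation. Conversely, let $P\asymp Q$. We only have to match a communication $P\xrightarrow{\tau}P_{12}$. It arises from solo transitions $P\xrightarrow{\ell}P_1$ and $P\xrightarrow{\ell'}P_2$ with $\ell\bowtie\ell'$. These are matched by $Q\xrightarrow{\ell}Q_1\asymp P_1$ and $Q\xrightarrow{\ell'}Q_2\asymp P_2$. By (N2), the two answers give a communication $Q\xrightarrow{\tau}Q_{12}$. Corollary 2.8 gives $P_{12}\asymp Q_{12}$. ∎

## 3 Congruence without restriction

We view $\pi_\tau$ as a net. The components are the non-empty sums and the terms $K\langle\tilde a\rangle$, so the states are the processes. After unfolding a constant, each summand of a component $c$ contributes rules as follows.

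| Summand | Rules |
|---|---|
| $a(\tilde x).P$ | $c\xrightarrow{a\langle\tilde b\rangle}P\{\tilde b/\tilde x\}$, for all $\tilde b$ of the same length as $\tilde x$ |
| $\bar a\langle\tilde b\rangle.P$ | $c\xrightarrow{\bar a\langle\tilde b\rangle}P$ |
| $\tau.P$ | $c\xrightarrow{\tau}P$ |

The relation $\bowtie$ pairs $a\langle\tilde b\rangle$ with $\bar a\langle\tilde b\rangle$. The transitions of this net are exactly the early transitions.

Condition (N1) holds because a process has finitely many top-level summands. A solo transition is determined by a summand and a label, and a communication by two summands. Condition (N2) holds because choice is separate.

A substitution may create communications, but it creates no solo transitions. This gives the next lemma.

**Lemma 3.1.** *In $\pi_\tau$, if $P\sim_{\mathrm g}Q$ then $P\sigma\asymp Q\sigma$ for all $\sigma$.*

*Proof.* We show that $\mathcal R=\{(P\sigma,Q\sigma): P\sim_{\mathrm g}Q,\ \sigma\text{ arbitrary}\}$ is a solo bisimulation. It is symmetric. As there is no matching, a solo transition of $P\sigma$ consumes the image of a top-level summand of $P$. Recall also that transitions are preserved by substitutions.

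Suppose the summand is an output or a τ-prefix. Then the transition is $P\sigma\xrightarrow{\ell\sigma}P'\sigma$, where $P\xrightarrow{\ell}P'$. There is a transition $Q\xrightarrow{\ell}Q'$ with $P'\sim_{\mathrm g}Q'$. So $Q\sigma\xrightarrow{\ell\sigma}Q'\sigma$ is a match. This answer may be a communication, which Definition 2.2 permits.

Suppose the summand is an input at $a$, and the received names are $\tilde b$. Take $\tilde x$ distinct and fresh for $P$ and $Q$, and let $P\xrightarrow{a\langle\tilde x\rangle}P'$ use that summand. Let $\sigma'$ map $\tilde x$ to $\tilde b$ and agree with $\sigma$ elsewhere. The given transition leads to $P'\sigma'$. There is a transition $Q\xrightarrow{a\langle\tilde x\rangle}Q'$ with $P'\sim_{\mathrm g}Q'$. Applying $\sigma'$ to it gives a transition from $Q\sigma$ to $Q'\sigma'$ with the required label. ∎

**Theorem 3.2 (Congruence).** *In $\pi_\tau$, with constants or with replication, ${\sim_{\mathrm g}}={\sim}={\sim^{\mathrm c}}$. In particular, ground bisimilarity is a congruence.*

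*Proof.* With constants, Lemma 3.1 and Theorem 2.9 give ${\sim_{\mathrm g}}\subseteq{\sim^{\mathrm c}}$.

With replication, let $P\sim_{\mathrm g}Q$. Lemma 1.2 gives processes with constants $P^\circ\sim^{\mathrm c}P$ and $Q^\circ\sim^{\mathrm c}Q$. Then $P^\circ\sim_{\mathrm g}Q^\circ$, so $P^\circ\sim^{\mathrm c}Q^\circ$, and so $P\sim^{\mathrm c}Q$. Congruence follows from Proposition 1.1(1). ∎

The sum-free case with replication is the problem left open in [7]. Without restriction, open bisimilarity is the largest ground bisimulation closed under substitutions, and late bisimilarity lies between the open and early ones [11]. Both therefore coincide with $\sim_{\mathrm g}$ as well.

Theorem 2.9 also has an algorithmic consequence. Bisimilarity is known to be decidable in CCS without restriction and relabelling [3]. For the fragment below, we obtain its exact complexity.

**Corollary 3.3.** *Strong bisimilarity is PSPACE-complete for CCS with communication, guarded recursion and separate choice, and without restriction, relabelling or τ-prefixes.*

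*Proof.* A specification gives a finite net of polynomial size, whose solo transitions are exactly its visible transitions. So $\asymp$ is bisimilarity in the BPP obtained by ignoring communications. By Theorem 2.9, it is also bisimilarity in the specification. Conversely, every BPP is a specification that uses inputs only. Bisimilarity of BPP is in PSPACE [8] and is PSPACE-hard [12]. ∎

## 4 Congruence with bound outputs

In $\pi_{\mathrm b}$, a communication may create a restriction, so the calculus is not itself a net. We use an auxiliary net that has no τ-transitions at all.

Its components, and its rules for inputs and free outputs, are as in Section 3. A summand $\bar a(\tilde x).P$ of $c$ gives the rules
$$c\xrightarrow{\bar a(\tilde b)}P\{\tilde b/\tilde x\}$$
for all $\tilde b$ of the right length, fresh or not. The relation $\bowtie$ is empty. Conditions (N1) and (N2) clearly hold. In this section, $\asymp$ refers to this net.

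Up to structural congruence, the actual transitions of a process $P$ of $\pi_{\mathrm b}$ are the following.

- The visible transitions are those of the net, where the names in a bound output must be distinct and fresh.
- The τ-transitions have the form $P\xrightarrow{\tau}\nu\tilde z\,P_{12}$, where $P_{12}$ is the joint result of an input $a\langle\tilde b\rangle$ and an output. Either the output is $\bar a\langle\tilde b\rangle$ and $\tilde z$ is empty, or it is $\bar a(\tilde b)$, with $\tilde b$ distinct and fresh, and $\tilde z=\tilde b$.

**Lemma 4.1.** *In $\pi_{\mathrm b}$:*

1. *$P\sim_{\mathrm g}Q$ implies $P\sigma\asymp Q\sigma$ for all $\sigma$;*
2. *$P\asymp Q$ implies $P\sim Q$.*

*Proof.* (1) We argue as in Lemma 3.1. A bound output is handled like an input: it is performed with fresh names $\tilde x$, which $\sigma'$ then maps to $\tilde b$. Only visible transitions are used, so all derivatives remain in $\pi_{\mathrm b}$.

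(2) We show that $\asymp$ is a bisimulation up to restriction. Let $P\asymp Q$, and take bound names fresh for both processes. A visible transition of $P$ is matched in the net, and the answer is an actual transition of $Q$.

Now let $P\xrightarrow{\tau}\nu\tilde z\,P_{12}$ arise from an input leading to $P_1$ and an output leading to $P_2$. Then $Q$ has transitions with the same labels, leading to $Q_1\asymp P_1$ and $Q_2\asymp P_2$. They are independent, because choice is separate. Hence $Q\xrightarrow{\tau}\nu\tilde z\,Q_{12}$, and $P_{12}\asymp Q_{12}$ by Corollary 2.8. We conclude by Proposition 1.1(2). ∎

Combining the two parts, and treating replication by Lemma 1.2 as before, we obtain the second congruence result.

**Theorem 4.2 (Congruence with bound outputs).** *In $\pi_{\mathrm b}$, with constants or with replication, ${\sim_{\mathrm g}}={\sim}={\sim^{\mathrm c}}$.*

## 5 Weak bisimilarity and other limits

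Throughout this section, $\sigma$ is the substitution $\{a/b\}$.

### 5.1 Weak bisimilarity

Write $\approx$ for weak early bisimilarity.

**Theorem 5.1.** *There are processes $P\approx Q$, built from visible prefixes, parallel composition and top-level replication of prefixed terms, such that $P\sigma$ and $Q\sigma$ have different weak traces.*

*Proof.* Let
$$P_0= a.\bar d\mid\bar a\mid\bar b.d.\bar c\mid b .$$
This process has four visible transitions and two τ-transitions. It reduces to $\bar c$ in three steps. Define
$$E=\prod_{P_0\xrightarrow{\mu}P',\ \mu\neq\tau}!c.\mu.P'\;\;\Big|\;\;\prod_{P_0\xrightarrow{\tau}P'}!c.P' ,$$
and set $P=P_0\mid E$ and $Q=\bar c\mid E$.

*We have $P\approx Q$.* Consider the pairs $(P_0\mid R\mid E,\;\bar c\mid R\mid E)$, for $R$ in $\pi_\tau$, together with their converses and the identity. We check that this is a weak bisimulation.

- The left process answers any move by first reducing $P_0$ to $\bar c$ and then making the same move.
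- A move of the left process within $R\mid E$ leads to some $P_0\mid R'\mid E$. The right process copies it.
- Any other move of the left process uses a transition $P_0\xrightarrow{\mu}P'$, alone or in a communication with $R$. The right process sends $\bar c$ to $E$ and obtains $\mu.P'$, or $P'$ if $\mu=\tau$. It can then reach the same state as the left process.

*The weak traces differ after $\sigma$.* We have
$$P_0\sigma= a.\bar d\mid\bar a\mid\bar a.d.\bar c\mid a\;\xrightarrow{\tau}\;\bar d\mid\bar a\mid d.\bar c\mid a\;\xrightarrow{\tau}\;\bar a\mid\bar c\mid a .$$
So $P\sigma$ has the weak trace $\bar c\,a$.

The states that $Q\sigma$ reaches silently have the form $U\mid E\sigma$. Here $U$ is either a single term prefixed by $a$ or $\bar a$, or one of
$$\bar c,\qquad \bar d\mid\bar a.d.\bar c\mid a,\qquad a.\bar d\mid\bar a\mid d.\bar c,\qquad \bar d\mid d.\bar c .$$
Only $U=\bar c$ can perform $\bar c$. This leaves $E\sigma$, whose only transitions are inputs at $c$. So $\bar c\,a$ is not a weak trace of $Q\sigma$. ∎

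### 5.2 The hypotheses of the strong results

The example in the Introduction shows that mixed choice must be excluded. Matching must be excluded too, since $[a=b]c\sim\mathbf 0$.

A single restriction also invalidates Theorem 3.2. The following is a variant of the counterexample in [11]. Let
$$S=\;!a.\bar b.\tau.c\mid\,!\bar b.a.\tau.c,\qquad W=\nu w\,(a.\bar w\mid\bar b.w.c).$$
We have $W\sim a.\bar b.\tau.c+\bar b.a.\tau.c$. Both summands are permanently offered by $S$, so $S\mid W\sim S$. However, $(S\mid W)\sigma$ has the trace $\tau\,\tau\,c$, and $S\sigma$ does not.

Finally, Theorems 3.2 and 4.2 cannot be merged. Let
$$T=\;!e(w).a.\bar w\mid\,!\bar e(w).\bar b.w.c .$$
Then $S\mid T\xrightarrow{\tau}S\mid T\mid W\sim S\mid T$. This transition remains available in every derivative, so $S\mid T\sim S\mid T\mid\,!\tau$.

After applying $\sigma$, the second process has a τ-transition to itself, and it lacks the trace $\tau\,\tau\,c$. The first process has two τ-derivatives, from a communication at $a$ or at $e$, and both have that trace. So the two processes are no longer bisimilar.

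## 6 Conclusions and future work

Together with [6], Theorem 3.2 shows that strong bisimilarity is a congruence in the π-calculus without sum and matching as soon as either restriction or replication is absent. Without restriction, the result of a communication is the unique solution of an equation whose coefficients are visible to the observer. Weak bisimilarity does not share this property.

Two questions remain. First, the processes of Theorem 5.1 can perform infinitely many τ-steps. In view of the role of divergence in [4, 5], it is natural to ask whether weak bisimilarity is closed under substitutions on divergence-free processes without sum, matching and restriction. Second, the nets of Sections 3 and 4 have infinitely many components, and our proofs give no decision procedure for them. We do not know whether their bisimilarity is decidable.
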